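\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}

\numberwithin{equation}{section}

\begin{document}

\title{Subnormal Subgroups of Profinite Groups of Positive Deficiency and of Poincar\'e Duality Groups}
\author{Claude}
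\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grunewald, Jaikin-Zapirain, Pinto and Zalesskii described the finitely generated normal subgroups of profinite groups of positive deficiency and of profinite Poincar\'e duality groups of dimension $3$. We extend both descriptions. Let $G$ be a profinite $PD^n$-group at a prime $p$, with $n$ arbitrary. We prove that every subnormal subgroup of type $p$-$FP_{\lfloor n/2\rfloor}$ is a Poincar\'e duality group at $p$, and that if the subgroup is normal then the quotient is virtually one as well. The bound $\lfloor n/2\rfloor$ is optimal for every $n\ge2$. For groups of positive deficiency we show that normality and finite generation may be carried by different subgroups: if a finitely generated subgroup $H$ of index divisible by $p^\infty$ contains a subnormal subgroup $S$ of order divisible by $p$, then $\cd_p(G)=2$, $\cd_p(S)=1$, and either $\cd_p(H)=1$ or the $p$-Sylow subgroup of $S$ is cyclic. In a pro-$p$ $PD^3$-group, a finitely generated subgroup of infinite index containing a non-cyclic subnormal subgroup is a Demushkin group.
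\\
2020 \emph{Mathematics Subject Classification}: Primary 20E18; Secondary 20J06.
\end{abstract}

\tableofcontents

\section{Introduction}

When a $3$-manifold fibres over the circle, the group of the fibre is a finitely generated normal subgroup of infinite index in its fundamental group. Hempel and Jaco \cite{HJ} showed that, cyclic subgroups apart, every such subgroup of a compact $3$-manifold group is a surface group with virtually cyclic quotient. Elkalla later found that normality and finite generation need not be required of the same subgroup, and that subnormality is enough.

\begin{theorem}\label{elkalla} {\bf (Elkalla \cite{El})}
Let $M$ be a compact connected $P^2$-irreducible $3$-manifold and $H$ a finitely generated, freely indecomposable, separable subgroup of infinite index in $\pi_1(M)$. If $H$ contains a non-cyclic subnormal subgroup of $\pi_1(M)$, then a finite cover of $M$ fibres over the circle, with fibre group commensurable with $H$.
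\end{theorem}

Bieri and Hillman \cite{BH} obtained an algebraic counterpart for finitely presented subnormal subgroups of Poincar\'e duality groups of dimension $3$. In higher dimensions there are results on normal subgroups whose quotient is assumed to satisfy Poincar\'e duality; see \cite[Theorem 1.19]{Hi}.

Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite{GJPZ} proved two profinite analogues of the Hempel--Jaco theorem, one for $PD^3$-groups and one for groups of positive deficiency. Both concern a subgroup that is normal and finitely generated. The present paper
\begin{itemize}
\item extends the first to subnormal subgroups in all dimensions, under the optimal finiteness condition,
\item extends both to finitely generated subgroups that merely contain a subnormal subgroup, as in Theorem \ref{elkalla}.
\end{itemize}
Throughout, $p$ is a prime and subgroups are closed. The following is proved in Section \ref{secPD}.

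\begin{theorem}\label{thmPD}
Let $G$ be a profinite $PD^n$-group at $p$ and $S$ a subnormal subgroup of $G$. Suppose that $H^i(V,\F_p)$ is finite for all open subgroups $V$ of $S$ and all $i\le\lfloor n/2\rfloor$. Then $S$ is a $PD^c$-group at $p$ for some $c\le n$. If $S$ is normal, then $G/S$ is virtually a $PD^{n-c}$-group at $p$.
\end{theorem}

For pro-$p$ groups this takes a short form.

\begin{corollary}\label{corPD}
Every subnormal subgroup of type $FP_{\lfloor n/2\rfloor}$ of a pro-$p$ $PD^n$-group is a Poincar\'e duality group.
\end{corollary}

For no $n\ge2$ can $\lfloor n/2\rfloor$ be lowered, even for normal subgroups (Example \ref{sharp}). The case of Theorem \ref{thmPD} in which $n=3$ and $S$ is normal and finitely generated is \cite[Theorem 1.2]{GJPZ}. For general $n$, Kochloukova and Pinto \cite{KP} treated normal subgroups with the same finiteness condition, assuming that the quotient is a Poincar\'e duality group. Here that assumption becomes part of the conclusion. Castellano and Zalesskii \cite{CZ} classified the finitely \emph{presented} subnormal subgroups of pro-$p$ $PD^3$-groups. By Corollary \ref{corPD} their classification covers all finitely generated ones.

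We turn to deficiency, that is, the largest excess of generators over relations in a finite profinite presentation. It is bounded above by the $p$-deficiency $\df_p(G)$ introduced in \cite{GJPZ}, whose definition we recall in Section \ref{secdef}. For a pro-$p$ group, $\df_p(G)$ is the deficiency in the category of pro-$p$ groups. The main theorem of \cite{GJPZ} says the following. Suppose that $\df_p(G)\ge1$ and that $N$ is a finitely generated normal subgroup with $p\mid|N|$ and $p^\infty\mid[G:N]$. Then $\cd_p(G)=2$, $\cd_p(N)=1$ and $\vcd_p(G/N)=1$, and one of $N$, $G/N$ has virtually cyclic $p$-Sylow subgroups. The pro-$p$ case is due to Hillman and Schmidt \cite{HS}. Our extension is as follows.

\begin{theorem}\label{thmdef}
Let $G$ be a finitely generated profinite group with $\df_p(G)\ge1$, and let $H$ be a finitely generated subgroup with $p^\infty\mid[G:H]$. Suppose that $H$ contains a subnormal subgroup $S$ of $G$ with $p\mid|S|$. Then $\df_p(G)=1$, $\cd_p(G)=2$ and $\cd_p(S)=1$. Moreover:
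\begin{enumerate}
\item[{\rm(1)}] If the $p$-Sylow subgroup $S_p$ is not cyclic, then $\cd_p(H)=1$, and $\dim H^1(U,\F_p)$ is bounded as $U$ ranges over the open subgroups containing $H$.
\item[{\rm(2)}] If $S_p$ is cyclic, then either $G_p$ is $p$-adic analytic of dimension $2$, or $S$ lies in a normal subgroup $N$ of $G$ with $N_p\cong\Z_p$ and $\vcd_p(G/N)=1$.
\end{enumerate}
\end{theorem}

Shusterman \cite{Sh} showed that in pro-$p$ groups where the number of generators grows hereditarily and linearly with the index, a finitely generated subgroup of infinite index contains no non-trivial normal subgroup. In deficiency $1$ such subgroups do exist, and Theorem \ref{thmdef} describes them. There is a parallel statement in dimension $3$.

\begin{theorem}\label{thm3}
Let $G$ be a profinite $PD^3$-group at $p$ and $H$ a finitely generated subgroup with $p^\infty\mid[G:H]$. Suppose that $H$ contains a subnormal subgroup $S$ of $G$ such that $S_p$ is not cyclic. Then either $H$ is a $PD^2$-group at $p$ or $\cd_p(H)=1$. If $G$ is pro-$p$, then $H$ is a Demushkin group.
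\end{theorem}

We do not know whether $\cd_p(H)=1$ can occur here when $G$ is not pro-$p$.

There is no quotient $G/H$ in these theorems, and in contrast with Theorem \ref{elkalla} the subgroup $H$ can be its own normalizer (Example \ref{selfnorm}). Nevertheless, for pro-$p$ groups the subgroups just above $H$ are arranged like the subgroups of $\Z_p$.

\begin{corollary}\label{corchain}
Let $G$ be either a finitely generated pro-$p$ group with $\df_p(G)\ge1$, or a pro-$p$ $PD^3$-group that is not $p$-adic analytic. Let $H$ be a finitely generated subgroup of infinite index containing a non-cyclic subnormal subgroup of $G$. Then $H$ is free pro-$p$ in the first case and Demushkin in the second, and there is an open subgroup $U\ge H$ such that the subgroups between $H$ and $U$ form a chain. If $H$ is itself subnormal, then it is normal in an open subgroup with quotient $\Z_p$.
\end{corollary}

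In Section \ref{secapp} we also show that in a pro-$p$ $PD^4$-group of non-positive Euler characteristic, finite generation already forces a subnormal subgroup to satisfy Poincar\'e duality.

The proofs in \cite{GJPZ,HS} use the spectral sequence of $N\to G\to G/N$. For a subnormal subgroup the intermediate terms of the series satisfy no finiteness condition, so we argue differently. We show that subnormality makes $S$ act unipotently, with a uniform bound on the length, on certain modules. For Theorems \ref{thmdef} and \ref{thm3} these are relative first homology groups, and we combine the bound with a count of Golod--Shafarevich type. For Theorem \ref{thmPD} they are the cohomology modules of Tate's dualizing complex of $S$.

\section{Preliminaries}

All modules are discrete and annihilated by $p$, unless stated otherwise. We use the following notation and terms.
\begin{itemize}
\item $G_p$ is a $p$-Sylow subgroup of $G$, and $U\le_oG$ means that $U$ is open in $G$.
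\item $M^*=\Hom(M,\F_p)$.
\item $H^i(G)=H^i(G,\F_p)$, $h^i(G,M)=\dim H^i(G,M)$ and $h^i(G)=h^i(G,\F_p)$.
\item $S$ is subnormal of \emph{defect at most $k$} in $G$, where $k\ge1$, if there are closed subgroups $S=S_0\trianglelefteq S_1\trianglelefteq\dots\trianglelefteq S_k=G$. Then $S\cap U$ has defect at most $k$ in $U$ for every $U\le G$.
\item For $K\le G$, a statement holds \emph{for all small $U\ge K$} if there is an open $U_0\ge K$ such that it holds for all open $U$ with $K\le U\le U_0$.
\end{itemize}

\subsection{Cohomology of profinite groups}

We use the following standard facts \cite{Se,NSW}. If $K\le G$, then
\begin{equation}\label{limit}
H^i(K,M)=\varinjlim_{K\le U\le_oG}H^i(U,M).
\end{equation}
A homomorphism from $K$ to a finite group extends to all small $U\ge K$. If $V\le_oK$, then $U\cap K=V$ for all small $U\ge V$. For $i\ge1$ we have $\cd_p(G)<i$ if and only if $H^i(U)=0$ for all $U\le_oG$. If $\cd_p(G)\le c$, then all corestriction maps between open subgroups are surjective on $H^c$.

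We say that $G$ satisfies $(F_m)$ if $H^i(V)$ is finite for all $V\le_oG$ and $i\le m$. Then $H^i(V,M)$ is finite for all finite modules $M$ and $i\le m$. Groups of type $p$-$FP_m$ satisfy $(F_m)$, and for pro-$p$ groups the converse holds. Finitely generated groups satisfy $(F_1)$. In Theorems \ref{thmdef} and \ref{thm3} we shall only use that $H$ satisfies $(F_1)$.

The first lemma is a form of the Leray--Hirsch theorem.

\begin{lemma}\label{LH}
Let $N\trianglelefteq U$. For $b\le m+1$ let $B^b\subseteq H^b(U)$ be a subspace that restricts injectively to $H^b(N)$, and bijectively if $b\le m$. Then for every $U/N$-module $M$ the map
$$
\bigoplus_{a+b=j}H^a(U/N,M)\otimes B^b\longrightarrow H^j(U,M),\qquad x\otimes y\mapsto{\rm inf}(x)\cup y,
$$
is bijective for $j\le m$ and injective for $j=m+1$.
\end{lemma}

\begin{proof}
For $b\le m$ the group $U$ acts trivially on $H^b(N)$. So in the Lyndon--Hochschild--Serre spectral sequence $E_2^{a,b}=H^a(U/N,M)\otimes H^b(N)$ for these $b$. The element $x\otimes y|_N$ is represented by ${\rm inf}(x)\cup y$, so no differential leaves the rows $b\le m$. Hence no differential arrives in total degree at most $m+1$. Finally, $M^U\otimes B^{m+1}$ injects into $E_2^{0,m+1}$.
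\end{proof}

The next estimate is of the kind used by Shalen and Wagreich \cite{SW} for $3$-manifolds.

\begin{lemma}\label{indexp}
Suppose that $h^1(U)<\infty$, and let $0\ne\chi\in H^1(U)$ have kernel $V$. Let $z(\chi)$ be the dimension of the kernel of $\chi\cup-\colon H^1(U)\to H^2(U)$. Then
$$h^1(V)\ge h^1(U)-2+z(\chi).$$
If moreover $h^1(V)\le h^1(U)$ and $h^2(U)\le h^1(U)$, then $z(\chi)\le2$ and the restriction map $H^2(U)\to H^2(V)$ has rank at most $2$.
\end{lemma}

\begin{proof}
The uniserial module $\F_p[U/V]$ has a submodule $M$ of dimension $2$. It is an extension of $\F_p$ by $\F_p$ whose class is a non-zero multiple of $\chi$. The long exact sequence gives $h^1(U,M)=h^1(U)-1+z(\chi)$. The kernel of $H^1(U,M)\to H^1(U,\F_p[U/V])=H^1(V)$ is a quotient of $(\F_p[U/V]/M)^U$, so it has dimension at most $1$. This proves the inequality. Under the extra hypotheses $z(\chi)\le2$, so $\chi\cup H^1(U)$ has codimension at most $2$ in $H^2(U)$. This subspace restricts to zero on $V$.
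\end{proof}

\subsection{The deficiency}\label{secdef}

For a finitely generated profinite group $G$ and a finite module $M$ put
$$\chi_2(G,M)=h^0(G,M)-h^1(G,M)+h^2(G,M),\qquad \chi_2(G)=\chi_2(G,\F_p).$$
The $p$-deficiency of \cite[Section 2.2]{GJPZ} is
$$\df_p(G)=\inf_{M\ne0}\Big(1-\frac{\chi_2(G,M)}{\dim M}\Big).$$
Thus $\df_p(G)\ge1$ means that $\chi_2(G,M)\le0$ for all finite $M$. By Shapiro's lemma this condition passes to open subgroups. It gives
\begin{equation}\label{h2h1}
h^2(U)\le h^1(U)-1\qquad\text{for all }U\le_oG.
\end{equation}
If $0\to M'\to M\to M''\to0$ is exact and $\delta\colon H^2(G,M'')\to H^3(G,M')$ is the connecting map, then
\begin{equation}\label{subadd}
\chi_2(G,M)=\chi_2(G,M')+\chi_2(G,M'')-\dim{\rm Im}\,\delta .
\end{equation}
The following criterion is a variant of one in \cite[Section 3.3]{GJPZ}.

\begin{lemma}\label{crit}
Let $\df_p(G)\ge1$. Suppose that every open subgroup of $G$ contains a subgroup $K$ with $p^\infty\mid[G:K]$ such that $\chi_2(U)$ is bounded below for all small $U\ge K$. Then $\chi_2(U)=0$ for all $U\le_oG$, $\df_p(G)=1$ and $\cd_p(G)\le2$.
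\end{lemma}

\begin{proof}
Let $V\le_oU\le_oG$. The $U$-module $\F_p[U/V]$ has a trivial composition factor, and at least two if $p\mid[U:V]$. Every composition factor has $\chi_2\le0$. So (\ref{subadd}) gives $\chi_2(V)\le\chi_2(U)$, and $\chi_2(V)\le2\chi_2(U)$ if $p\mid[U:V]$.

Suppose that $\chi_2(U_0)<0$, and take $K\le U_0$ as in the statement. There are open subgroups $U_0\ge U_1>U_2>\cdots$ containing $K$, with $U_1$ as small as we wish and $p\mid[U_i:U_{i+1}]$ for $i\ge1$. Then $\chi_2(U_i)\to-\infty$, a contradiction. Hence $\chi_2$ vanishes on all open subgroups, and $\df_p(G)=1$.

Let $M$ be finite and $\alpha\in H^3(G,M)$. Choose $V\le_oG$ that acts trivially on $M$ and on which $\alpha$ restricts to zero. Apply (\ref{subadd}) to $0\to M\to{\rm Coind}_V^GM\to M''\to0$. The left side is $\chi_2(V)\dim M=0$, and the three terms on the right are non-positive. So $\delta=0$. As $\alpha$ lies in the image of $\delta$, we get $\alpha=0$.
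\end{proof}

\begin{lemma}\label{h2zero}
Let $\cd_p(G)\le2$ and $p^\infty\mid[G:K]$. If $h^2(U)$ is bounded on the open subgroups $U\ge K$, then $H^2(K)=0$.
\end{lemma}

\begin{proof}
Choose $U_0\ge K$ with $h^2(U_0)$ maximal. For open subgroups $K\le V\le U\le U_0$ the corestriction $H^2(V)\to H^2(U)$ is surjective, and so bijective by maximality. Since $\cor\circ\res=[U:V]$, the restriction is zero whenever $p\mid[U:V]$. Now use (\ref{limit}).
\end{proof}

\subsection{Subgroups of finite $p$-rank}

Put $\rk_p(G)=\sup_{U\le_oG}h^1(U)$. By (\ref{limit}) this is the rank of $G_p$, that is, the supremum of the numbers of generators of its subgroups. It is finite if and only if $G_p$ is $p$-adic analytic, and it is subadditive in extensions \cite{DDMS}. For $V\le_oU$ the kernel of $H^1(U)\to H^1(V)$ has order at most $[U:V]$, whence
\begin{equation}\label{logindex}
h^1(U)\le h^1(V)+\log_p[U:V],\qquad \rk_p(U)\le\rk_p(V)+\log_p[U:V].
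\end{equation}
By Lazard's theorem \cite{La}, a non-trivial torsion-free $p$-adic analytic pro-$p$ group of dimension $c$ is a $PD^c$-group of Euler characteristic zero. For $c\le2$ it therefore has $c$ generators. Consequently
\begin{equation}\label{rank2}
\rk_p(K)<\infty\ \text{ and }\ \cd_p(K)\le2\quad\Longrightarrow\quad\rk_p(K)\le2 .
\end{equation}
The proof of the next lemma uses products of conjugates, as does \cite{CZ}.

\begin{lemma}\label{closure}
Suppose that among the subnormal subgroups of $G$ of defect at most $k$ and finite $p$-rank, the $p$-rank is bounded. Then each of them lies in a normal subgroup of $G$ of finite $p$-rank.
\end{lemma}

\begin{proof}
Let $e$ be the bound, and let $S=S_0\trianglelefteq\dots\trianglelefteq S_j=G$ with $2\le j\le k$ and $\rk_p(S)<\infty$. The conjugates of $S$ under $S_2$ are normal in $S_1$. A product of finitely many of them is normal in $S_1$ and has finite $p$-rank, hence $p$-rank at most $e$. Let $T$ be the subgroup generated by all these conjugates. Each finite quotient of $T$ is an image of such a product, so $\rk_p(T)\le e$. Since $T\trianglelefteq S_2$, its defect is at most $j-1$. We conclude by induction on $j$.
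\end{proof}

\subsection{The number of generators of open subgroups}

The following inequality is the main tool for Theorems \ref{thmdef} and \ref{thm3}. Given $e\ge1$, let $A$ be the elementary abelian group of order $p^e$, let $R=\F_p[A]$ have augmentation ideal $I$, and put $\ell_j=\dim R/I^j$.

\begin{prop}\label{key}
Let $S\le H\le P$ be profinite groups with $h^1(P)$, $h^2(P)$ and $h^1(H)$ finite. Suppose that $S$ is subnormal of defect at most $k$ in $P$, and that $H^1(P)\to H^1(S)$ has rank at least $e$. Then
$$(\ell_{k+1}-\ell_k)\,h^1(P)\le\ell_k\,h^2(P)+\ell_{k+1}\,h^1(H).$$
\end{prop}

\begin{proof}
Replace $P$ by its maximal pro-$p$ quotient and $H$, $S$ by their images. This preserves the hypotheses and $h^1(P)$, and it increases neither $h^2(P)$ nor $h^1(H)$. So we may assume that $P$ is pro-$p$. Put $d=h^1(P)$ and $r=h^2(P)$. There is a homomorphism $\pi\colon P\to A$ with $\pi(S)=A$. Let $W$ be its kernel, so that $P=WS$.

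Let $I_P$ be the augmentation ideal of $\F_p[[P]]$ and put $B=R\otimes_{\F_p[[P]]}I_P$. A minimal presentation of $P$ gives an exact sequence $R^r\to R^d\to B\to0$ in which the first map has image in $IR^d$. Hence $I^kR^r$ maps into $I^{k+1}R^d$, and
\begin{equation}\label{lower}
\dim B/I^{k+1}B\ge d\,\ell_{k+1}-r\,\ell_k .
\end{equation}

The map $\partial\colon P\to B$, $\partial g=1\otimes(g-1)$, satisfies $\partial(gh)=\partial g+\pi(g)\partial h$, and its image generates $B$. The submodule $B_H$ generated by $\partial H$ can be generated by $h^1(H)$ elements. Since $\partial(ws)=\partial w+\partial s$ for $w\in W$ and $s\in S$, the quotient $B/B_H$ is generated by $\partial W$.

Write $[s,w]=sws^{-1}w^{-1}$. For $w\in W$ we have $[s,w]\in W$ and $\partial[s,w]=(\pi(s)-1)\partial w$. So for $s_1,\dots,s_k\in S$,
$$(\pi(s_1)-1)\cdots(\pi(s_k)-1)\,\partial w=\partial\,[s_1,[s_2,\dots,[s_k,w]\dots]].$$
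The commutator on the right lies in $S$, because $[S,S_i]\le S_{i-1}$ along a subnormal series. As $\pi(S)=A$ and $R$ is commutative, $I^k$ annihilates $B/B_H$. Thus $\dim B/B_H\le d\,\ell_k$, and
$$\dim B/I^{k+1}B\le\dim B/B_H+\dim B_H/I^{k+1}B_H\le d\,\ell_k+h^1(H)\,\ell_{k+1}.$$
Comparing this with (\ref{lower}) gives the result.
\end{proof}

Call a subgroup $K$ of $G$ \emph{narrow} if $h^1(U)$ is bounded on the open subgroups $U\ge K$. By (\ref{logindex}) it suffices to check this for all small $U\ge K$. A subgroup containing a narrow subgroup is narrow.

\begin{prop}\label{narrow}
For each $k$ there is a number $e(k)$ with the following property. Let $G$ be a profinite group with $h^2(U)\le2h^1(U)<\infty$ for all $U\le_oG$. Let $S\le H\le G$, where $H$ satisfies $(F_1)$ and $S$ is subnormal of defect at most $k$ in $G$. If $\rk_p(S)\ge e(k)$, then $H$ is narrow. If $\rk_p(S)=\infty$, then every open subgroup of $H$ is narrow.
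\end{prop}

\begin{proof}
Counting monomials gives $\ell_{k+1}-\ell_k\ge\binom ek$ and $\ell_k\le\binom{e+k-1}{k-1}$. These are polynomials in $e$ of degrees $k$ and $k-1$. So we can fix $e=e(k)$ with $\ell_{k+1}-\ell_k>2\ell_k$.

Choose $V\le_oS$ with $h^1(V)\ge e$, and then $U_0\le_oG$ such that $U_0\cap S=V$ and $H^1(U_0)\to H^1(V)$ has rank at least $e$. Put $H_0=H\cap U_0$. For every open $U$ with $H_0\le U\le U_0$, Proposition \ref{key} applies to $V\le H_0\le U$ and yields
$$h^1(U)\le(\ell_{k+1}-3\ell_k)\,h^1(U)\le\ell_{k+1}\,h^1(H_0).$$
So $H_0$ is narrow, and hence so is $H$. For the last statement, write an open subgroup of $H$ as $H\cap G'$ with $G'\le_oG$, and apply the first statement to $S\cap G'\le H\cap G'\le G'$.
\end{proof}

For a narrow subgroup $K$, let $\beta(K)$ be the least integer such that $h^1(U)\le\beta(K)$ for all small $U\ge K$. Equality then holds for arbitrarily small $U$. By (\ref{limit}), $h^1(K)\le\beta(K)$, and $H^1(U)\to H^1(K)$ is surjective for all small $U\ge K$.

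\begin{lemma}\label{codim}
Let $G$ be a pro-$p$ group with $h^2(U)\le h^1(U)<\infty$ for all $U\le_oG$. Let $K$ be a narrow subgroup of infinite index with $h^1(K)\ge6$. Then for all small $U\ge K$ the kernel of $H^1(U)\to H^1(K)$ is spanned by a single character $\chi\ne0$, and $z(\chi)\le2$.
\end{lemma}

\begin{proof}
The kernel is never zero, because $K$ lies in a maximal subgroup of $U$. So $\beta=\beta(K)\ge h^1(K)+1\ge7$.

Suppose that $\beta\ge h^1(K)+2$. Take a small $U$ with $h^1(U)=\beta$ and independent characters $\chi,\psi$ of $U$ vanishing on $K$. Put $V=\ker\chi$ and $W=V\cap\ker\psi$. By Lemma \ref{indexp} the image of $H^2(U)$ in $H^2(V)$ has dimension at most $2$. The image of $H^1(U)$ in $H^1(V)$ has dimension $\beta-1$, and cup product with $\psi|_V$ maps it into the image of $H^2(U)$. Hence $z(\psi|_V)\ge\beta-3$. Applying Lemma \ref{indexp} to $V$, we get
$$\beta\ge h^1(W)\ge(\beta-1)-2+(\beta-3),$$
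so $\beta\le6$, a contradiction.

Thus $h^1(U)=\beta=h^1(K)+1$ for all small $U\ge K$. The bound $z(\chi)\le2$ follows from Lemma \ref{indexp}.
\end{proof}

\section{Profinite groups of positive deficiency}

In this section $G$ is a finitely generated profinite group with $\df_p(G)\ge1$. By (\ref{h2h1}), Proposition \ref{narrow} applies to $G$ and to its open subgroups.

\subsection{Normal subgroups}

We need the theorem of \cite{GJPZ} for normal subgroups that satisfy $(F_1)$ but may not be finitely generated. We include a proof, which follows the dimension count of \cite{HS} and \cite{GJPZ}.

\begin{prop}\label{normal}
Let $N$ be a normal subgroup of $G$ satisfying $(F_1)$, with $p\mid|N|$ and $p^\infty\mid[G:N]$. Then $\df_p(G)=1$, $\cd_p(G)=2$, $\cd_p(N)=1$ and $\vcd_p(G/N)=1$. Moreover, $N_p$ is cyclic or $(G/N)_p$ is virtually cyclic.
\end{prop}

\begin{proof}
Let $V\le_oN$ with $h^1(V)\ge1$, and let $B\subseteq H^2(V)$ be a finite subspace. For all small $U\ge V$ we have $U\cap N=V$, the group $\bar U=U/V$ is open in $G/N$, and $H^1(V)$ and $B$ lift to $U$. Lemma \ref{LH} gives $h^1(U)=h^1(\bar U)+h^1(V)$ and $h^2(U)\ge h^2(\bar U)+h^1(\bar U)h^1(V)+\dim B$. Therefore
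\begin{equation}\label{count}
0\ge\chi_2(U)\ge(h^1(V)-1)(h^1(\bar U)-1)+h^2(\bar U)+\dim B .
\end{equation}
Since $p^\infty\mid[G:N]$, we can choose such a $U$ with $h^1(\bar U)\ge1$. Then $h^2(U)\ge1$, so $\cd_p(G)\ge2$. Also $B=0$, so $H^2(V)=0$.

The condition $h^1(V)\ge1$ holds for all small open subgroups $V\ge N_p$ of $N$. Hence $H^2(N_p)=0$ and $\cd_p(N)=1$. In the same way, (\ref{count}) shows that for small $U$ every $W\le_o\bar U$ with $h^1(W)\ge1$ has $H^2(W)=0$. So $\cd_p(\bar U)=1$. If $N_p$ is not cyclic, we can take $h^1(V)\ge2$, and then (\ref{count}) gives $\rk_p(\bar U)\le1$.

Finally, $N_p$ is infinite, so every open subgroup of $G$ contains a subgroup $V$ as above. By (\ref{count}), $\chi_2(U)\ge1-h^1(V)$ for all small $U\ge V$. Lemma \ref{crit} completes the proof.
\end{proof}

\subsection{Finitely generated subgroups containing a subnormal subgroup}

\begin{proof}[Proof of Theorem \ref{thmdef}]
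Let $S$ have defect at most $k$. We distinguish three cases according to the $p$-ranks of $S$ and $G$. In the first, $S_p$ is not cyclic. In the other two we shall see that it is.

\medskip
{\it Claim 1.} If $\rk_p(S)=\infty$, then the theorem holds, with conclusion (1).

\medskip
By Proposition \ref{narrow} every open subgroup $K$ of $H$ is narrow. So $\chi_2(U)\ge1-h^1(U)$ is bounded below for $U\ge K$. Lemma \ref{crit} gives $\df_p(G)=1$, $\cd_p(G)\le2$, and $h^2(U)=h^1(U)-1$ for all $U\le_oG$. Since $\rk_p(G)=\infty$, it follows that $\cd_p(G)=2$. It also follows that $h^2(U)$ is bounded for $U\ge K$, so $H^2(K)=0$ by Lemma \ref{h2zero}. As this holds for every $K\le_oH$, we get $\cd_p(S)=\cd_p(H)=1$.

\medskip
{\it Claim 2.} If $\rk_p(G)<\infty$, then the theorem holds, with the first alternative of (2).

\medskip
Lemma \ref{crit} applies with $K=1$. So $\df_p(G)=1$, and $G_p$ is a torsion-free $p$-adic analytic group of dimension at most $2$. It contains the non-trivial subgroup $S_p$ of infinite index. Hence it has dimension $2$, and $S_p\cong\Z_p$.

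\medskip
{\it Claim 3.} If $\rk_p(S)<\infty=\rk_p(G)$, then the theorem holds, with the second alternative of (2).

\medskip
Every subgroup of finite $p$-rank now has index divisible by $p^\infty$. We check the hypothesis of Lemma \ref{closure}. Suppose that it fails, and let $U_0\le_oG$. There is a subnormal subgroup $T$ of defect at most $k$ with
$$e(k)+\log_p[G:U_0]\le\rk_p(T)<\infty .$$
The subgroup $K=T\cap U_0$ satisfies $(F_1)$, has defect at most $k$ in $U_0$, and has $\rk_p(K)\ge e(k)$ by (\ref{logindex}). So $K$ is narrow by Proposition \ref{narrow}. As $U_0$ was arbitrary, Lemma \ref{crit} gives $\cd_p(G)\le2$. By (\ref{rank2}) the hypothesis of Lemma \ref{closure} then holds with bound $2$, a contradiction.

Thus $S$ lies in a normal subgroup $N$ of finite $p$-rank, and Proposition \ref{normal} applies to $N$. The group $N_p$ is a non-trivial free pro-$p$ group of finite $p$-rank, so $N_p\cong\Z_p$. Hence $S_p\cong\Z_p$ too, and the remaining assertions are those of Proposition \ref{normal}.
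\end{proof}

\section{Poincar\'e duality groups}\label{secPD}

For a profinite group $G$ put
$$D_i(G)=\varinjlim_{U\le_oG}H^i(U)^*,$$
the limit being taken along the duals of the corestriction maps. This is a discrete $G$-module, and it does not change on passing to an open subgroup. If $\cd_p(G)=c<\infty$, then $D_c(G)\ne0$, since the transition maps in degree $c$ are injective.

Following \cite[(3.4.6), (3.7.1)]{NSW}, we call $G$ a \emph{$PD^n$-group at $p$} if $\cd_p(G)=n$, $D_i(G)=0$ for $i<n$, and $D_n(G)$ has order $p$. So $PD^0$-groups are the groups of order prime to $p$. If $\cd_p(G)<\infty$, then $G$ is $PD^n$ at $p$ if and only if an open subgroup is. In \cite{GJPZ} type $p$-$FP_\infty$ is required as well; Remark \ref{FPrem} deals with that convention.

We say that $G$ is \emph{orientable} if it acts trivially on $D_n(G)$. Every $PD^n$-group at $p$ has an orientable open normal subgroup of index dividing $p-1$. For $G$ orientable, $U\le_oG$ and $M$ finite, the cup product is a perfect pairing of finite groups
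$$H^j(U,M)\times H^{n-j}(U,M^*)\longrightarrow H^n(U)\cong\F_p,$$
and corestriction is adjoint to restriction. In particular, restriction is zero on $H^n$ when $p$ divides the index. So $\cd_p(K)\le n-1$ whenever $p^\infty\mid[G:K]$.

\subsection{The dualizing complex}

Let $\cd_p(S)<\infty$. We recall the complex behind Tate's spectral sequence \cite[(2.5.3)]{NSW}. Take a finite injective resolution $J^\bullet$ of $\F_p$ by discrete $\F_p[S]$-modules, and put
$$\D=\varinjlim_W\big((J^\bullet)^W\big)^*,$$
where $W$ runs over the open normal subgroups of $S$ and the transition maps are dual to the norms. This construction sends a coinduced module $C(S,A)$ to $C(S,A^*)$, and every injective module is a summand of a coinduced one. Hence $\D$ is a bounded complex of injective modules, and $\D^V=((J^\bullet)^V)^*$ for $V\le_oS$. In terms of hypercohomology,
\begin{equation}\label{tate}
H^{-i}(\D)=D_i(S),\qquad\HH^{-i}(V,\D)\cong H^i(V)^* .
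\end{equation}
This gives the spectral sequence
\begin{equation}\label{tatess}
H^a(V,D_i(S))\Longrightarrow H^{i-a}(V)^*,
\end{equation}
whose edge map $H^i(V)^*\to D_i(S)$ is the natural one.

\begin{lemma}\label{split}
Let $S$ satisfy $(F_m)$. Let $X$ be a bounded complex of $S$-modules whose cohomology lies in $m$ consecutive degrees, and suppose that an open subgroup of $S$ acts trivially on this cohomology. Then for all sufficiently small $V\le_oS$ and all $q$,
$$\HH^q(V,X)\cong\bigoplus_bH^b(V)\otimes H^{q-b}(X).$$
\end{lemma}

\begin{proof}
It suffices to show that over some open subgroup, $X$ is isomorphic in the derived category to $\bigoplus_qH^q(X)[-q]$. We prove this for the truncations $\tau_{\le q}X$ by induction on $q$. Suppose that it holds for $\tau_{\le q-1}X$ over an open subgroup $V$ acting trivially on the cohomology. The obstruction to splitting the triangle
$$\tau_{\le q-1}X\to\tau_{\le q}X\to H^q(X)[-q]$$
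has components in the groups $\Ext_V^r(H^q(X),H^{q-r+1}(X))$ with $2\le r\le m$. For trivial modules $A$ and $B$ we have
$$\Ext^r_V(A,B)=\Hom(A,H^r(V)\otimes B),$$
compatibly with restriction. Since $H^r(V)$ is finite, it restricts to zero on some open subgroup of $V$. So the obstruction vanishes on an open subgroup.
\end{proof}

The next lemma is a version of Kelly's ghost lemma \cite{Ke}. Call a homomorphism of $S$-modules \emph{$m$-null on $S$} if it induces zero on $H^b(S,-)$ for $0\le b\le m$.

\begin{lemma}\label{ghost}
Let $S$ be subnormal of defect at most $k$ in $U$. A composite of $(m+1)^k$ homomorphisms of $U$-modules, each $m$-null on $S$, is $m$-null on $U$.
\end{lemma}

\begin{proof}
By induction along the series we may assume that $k=1$. A map that is $m$-null on $S$ induces zero on $E_2^{a,b}=H^a(U/S,H^b(S,-))$ for $b\le m$, and hence on $E_\infty^{a,b}$. So for $j\le m$ it sends the filtration step $F^aH^j(U,-)$ into $F^{a+1}H^j(U,-)$. As $F^{j+1}H^j=0$, a composite of $m+1$ such maps is zero on $H^j(U,-)$.
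\end{proof}

\begin{prop}\label{unip}
Let $G$ be an orientable $PD^n$-group at $p$, and let $S$ be a subnormal subgroup satisfying $(F_m)$. Then an open subgroup of $S$ acts trivially on $D_i(S)$ for all $i\ge n-m$.
\end{prop}

\begin{proof}
Let $S$ have defect at most $k$, and put $L=(m+1)^k$. We show that
\begin{equation}\label{annih}
(s_L-1)\cdots(s_1-1)\,D_i(S)=0\qquad\text{for all }s_1,\dots,s_L\in S,\ i\ge n-m .
\end{equation}

Let $V_0$ be an open normal subgroup of $S$. By $(F_m)$ there are open normal subgroups $V_0\ge V_1\ge\dots\ge V_L$ of $S$ such that the restrictions $H^b(V_{l-1})\to H^b(V_l)$ vanish for $1\le b\le m$. Let $M_l$ be the module of functions $S/V_l\to\F_p$, with $S$ acting by left translation. Then $H^b(S,M_l)=H^b(V_l)$, and the inclusion $\iota_l\colon M_{l-1}\to M_l$ induces restriction. Right translation $\rho(s)$ is an $S$-endomorphism of $M_l$, and it commutes with the inclusions. Put
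$$\phi_l=\iota_l\circ(\rho(s_l)-1)\colon M_{l-1}\to M_l,\qquad\phi=\phi_L\circ\dots\circ\phi_1 .$$
Each $\phi_l$ is $m$-null on $S$. In degree $0$ this is because $\rho(s_l)-1$ kills the constant functions, and in degrees $1,\dots,m$ it follows from the choice of $V_l$.

Extend the projection $S\to S/V_L$ to an open subgroup $U_0\ge S$ of $G$. This makes each $\phi_l$ a map of $U_0$-modules. Let $U$ be open with $S\le U\le U_0$. By Lemma \ref{ghost}, $\phi$ induces zero on $H^j(U,-)$ for $j\le m$. By Poincar\'e duality for $U$, the dual map $\phi^*\colon M_L^*\to M_0^*$ induces zero on $H^i(U,-)$ for $i\ge n-m$. By (\ref{limit}) it induces zero on $H^i(S,-)$ for these $i$.

Now $M_l^*=\F_p[S/V_l]$ and $H^i(S,M_l^*)=H^i(V_l)$. The projection $\iota_l^*$ induces corestriction, and right translations induce the conjugation action. So the dual of $H^i(S,\phi^*)$ is the map $H^i(V_0)^*\to H^i(V_L)^*$ obtained by applying $(s_L-1)\cdots(s_1-1)$ and then the transition map of the system defining $D_i(S)$. This map is zero and $V_0$ was arbitrary, so (\ref{annih}) follows.

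If $m=0$, then $L=1$ and we are done. If $m\ge1$, then by (\ref{annih}) the group $S$ acts on $\bigoplus_{i\ge n-m}D_i(S)$ through a nilpotent pro-$p$ quotient of exponent dividing $p^L$. This quotient is finitely generated because $H^1(S)$ is finite. Hence it is finite.
\end{proof}

\subsection{Subnormal subgroups in arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{thmPD}]
Intersecting $S$ with an open normal subgroup, we may assume that $G$ is orientable. Put $m=\lfloor n/2\rfloor$, so that $n-m\le m+1$. Write $c=\cd_p(S)$ and $D_i=D_i(S)$.

\medskip
{\it Claim 1.} $H^i(V)$ is finite for all $V\le_oS$ and all $i$.

\medskip
It is enough to treat $i\ge n-m$. Suppose first that $p^\infty\nmid[G:S]$. For all small $U\ge V$ the index $[U:V]$ is prime to $p$, so restriction from $U$ to $V$ is injective. Thus $h^i(U)=h^{n-i}(U)\le h^{n-i}(V)<\infty$, and $H^i(V)$ is finite by (\ref{limit}).

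Now let $p^\infty\mid[G:S]$, so that $c\le n-1$. We may assume that $c>m$. Put $q=-(n-m-1)$ and $X=\tau_{\le q-1}\D$. The cohomology of $X$ consists of the modules $D_i$ with $n-m\le i\le n-1$, so it lies in $m$ consecutive degrees. The cone of $X\to\D$ has cohomology only in degrees $\ge q$. Hence $\HH^q(V,X)\to\HH^q(V,\D)$ is injective. By Proposition \ref{unip}, Lemma \ref{split} and (\ref{tate}), there is $V_0\le_oS$ such that
$$\bigoplus_{b=1}^mH^b(V)\otimes D_{n-m-1+b}\hookrightarrow H^{n-m-1}(V)^*\qquad\text{for all }V\le_oV_0 .$$
The right side is finite, because $n-m-1\le m$. Since $\cd_p(V_0)=c>m$, for each $b\le m$ there is some $V\le_oV_0$ with $H^b(V)\ne0$. Therefore $D_i$ is finite for all $i\ge n-m$.

For any $V\le_oS$ and $i\ge n-m$, the spectral sequence (\ref{tatess}) filters $H^i(V)^*$ by subquotients of the groups $H^a(V,D_{i+a})$ with $0\le a\le m-1$. These are finite by $(F_m)$.

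\medskip
{\it Claim 2.} $S$ is a $PD^c$-group at $p$.

\medskip
By Claim 1, $S$ satisfies $(F_{n+1})$. So Proposition \ref{unip} applies to all the $D_i$, and Lemma \ref{split} applies to the whole complex $\D$. For small $V\le_oS$ we obtain
$$\bigoplus_iH^i(V)^*\cong\Big(\bigoplus_bH^b(V)\Big)\otimes\Big(\bigoplus_iD_i\Big).$$
The total cohomology of $V$ is finite and non-zero, so $\sum_i\dim D_i=1$. As $D_c\ne0$, the claim follows.

\medskip
{\it Claim 3.} If $S$ is normal, then $G/S$ is virtually $PD^{n-c}$ at $p$.

\medskip
Choose an open $U_0\ge S$ and subspaces $B^b\subseteq H^b(U_0)$ that restrict bijectively to $H^b(S)$ for all $b$. For open $U$ with $S\le U\le U_0$, Lemma \ref{LH} gives isomorphisms
\begin{equation}\label{kunneth}
\bigoplus_{a+b=j}H^a(U/S)\otimes B^b\cong H^j(U).
\end{equation}
Since $B^c\ne0$, we have $H^a(U/S)=0$ for $a>n-c$. So $Q=U_0/S$ has $\cd_p(Q)\le n-c$.

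By the projection formula, the isomorphisms (\ref{kunneth}) commute with corestriction. Dualize them, pass to the limit over $U$, and use Poincar\'e duality in $G$:
$$\bigoplus_{a+b=j}D_a(Q)\otimes(B^b)^*\cong\varinjlim_UH^j(U)^*\cong\varinjlim_UH^{n-j}(U)=H^{n-j}(S).$$
Summing over $j$ gives $\sum_a\dim D_a(Q)=1$. The least $j$ for which the right side is non-zero is $n-c$, so the non-zero term is $D_{n-c}(Q)$. Hence $Q$ is a $PD^{n-c}$-group at $p$.
\end{proof}

\begin{remark}\label{FPrem}
By \cite[Section 2.3]{GJPZ}, a profinite group $K$ is of type $p$-$FP_m$ if and only if $h^i(K,M)/\dim M$ is bounded over all simple modules $M$ and all $i\le m$. Suppose that $S$ in Theorem \ref{thmPD} is of type $p$-$FP_{\lfloor n/2\rfloor}$. Duality in $S$ carries this bound to the remaining degrees, so $S$ is of type $p$-$FP_\infty$. If $S$ is normal and $G$ is of type $p$-$FP_\infty$, then so is the group $Q$ above, because $h^a(Q,M)\le h^a(U_0,M)$ by Lemma \ref{LH}. So for subgroups of type $p$-$FP_{\lfloor n/2\rfloor}$ the theorem also holds with the convention of \cite{GJPZ}. The same applies to $H$ in Theorem \ref{thm3}.
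\end{remark}

\subsection{Dimension 3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Passing to an open normal subgroup of index prime to $p$, we may assume that $G$ is orientable. Then $h^2(U)=h^1(U)<\infty$ for all $U\le_oG$. Also $1\le\cd_p(H)\le2$.

\medskip
{\it Claim 1.} If $\rk_p(G)=\infty$, then $\rk_p(S)=\infty$. In all cases every open subgroup of $H$ is narrow.

\medskip
Suppose that $\rk_p(S)<\infty=\rk_p(G)$. Subgroups of finite $p$-rank have index divisible by $p^\infty$, hence $\cd_p\le2$, hence $p$-rank at most $2$ by (\ref{rank2}). By Lemma \ref{closure}, $S$ lies in a normal subgroup $N$ of finite $p$-rank. The group $N_p$ is not cyclic and has finite $p$-rank, so it is not free. Thus $\cd_p(N)=2$, and $G/N$ is virtually $PD^1$ at $p$ by Theorem \ref{thmPD}. Every open subgroup of an orientable $PD^1$-group has $h^1=1$. So $G/N$ has finite $p$-rank, and therefore so does $G$, a contradiction.

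The second statement is trivial if $\rk_p(G)<\infty$. Otherwise it follows from Proposition \ref{narrow}.

\medskip
{\it Claim 2.} $h^2(K)\le2$ for every $K\le_oH$.

\medskip
Suppose that $\beta(K)=h^1(K)$. For small open subgroups $U\ge V\ge K$ the restriction $H^1(U)\to H^1(V)$ is then bijective. So the corestriction on $H^1$ is zero when $p\mid[U:V]$. By duality the restriction on $H^2$ is zero for such pairs, and $H^2(K)=0$.

Suppose that $\beta(K)>h^1(K)$. There are arbitrarily small $U\ge K$ with $h^1(U)=\beta(K)$, and each has a non-zero character $\chi$ vanishing on $K$. Since $h^1(\ker\chi)\le\beta(K)$, Lemma \ref{indexp} shows that $H^2(U)\to H^2(K)$ has rank at most $2$. The claim follows from (\ref{limit}).

\medskip
{\it Claim 3.} If $\cd_p(H)=2$, then $H$ is a $PD^2$-group at $p$.

\medskip
By Claim 2, $D_2=D_2(H)$ has dimension $1$ or $2$. For every $K\le_oH$ acting trivially on $D_2$, the spectral sequence (\ref{tatess}) gives an exact sequence
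$$0\to H^1(K)\otimes D_2\to H^1(K)^*\to D_1(H).$$
Some such $K$ has $0<h^1(K)<\infty$, so $\dim D_2=1$. Then the first map is bijective for every such $K$, so the second is zero, and $D_1(H)=0$. Finally, $D_0(H)=0$ because $p^\infty\mid|H|$.

\medskip
{\it Claim 4.} If $G$ is pro-$p$, then $H$ is not free.

\medskip
Otherwise $H$ is free and not cyclic, so it has an open subgroup $K$ with $h^1(K)\ge6$. Lift $H^1(K)$ isomorphically to a subspace $E$ of the first cohomology of an open subgroup containing $K$. Since $H^2(K)=0$, we have $E\cup E=0$ in $H^2(U)$ for all small $U\ge K$. By Lemma \ref{codim} we may also assume that $H^1(U)=E\oplus\F_p\chi$ with $z(\chi)\le2$. Then $\chi\cup E$ has dimension at least $4$. But it is orthogonal to the hyperplane $E$ under the perfect pairing $H^2(U)\times H^1(U)\to H^3(U)$, so it has dimension at most $1$. This contradiction finishes the proof.
\end{proof}

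\begin{question}
Can the alternative $\cd_p(H)=1$ occur in Theorem \ref{thm3} when $G$ is not a pro-$p$ group?
\end{question}

By Theorem \ref{thmPD} it cannot occur when $H$ is itself subnormal.

\section{Applications to pro-$p$ groups}\label{secapp}

\subsection{The subgroups above $H$}

\begin{proof}[Proof of Corollary \ref{corchain}]
The group $H$ is free or Demushkin by Theorems \ref{thmdef} and \ref{thm3}. Their proofs show that $\rk_p(H)=\infty$ and that every open subgroup of $H$ is narrow. So $H$ has negative Euler characteristic, and it has an open normal subgroup $K$ with $h^1(K)\ge6$.

Choose an open normal subgroup $W$ of $G$ so small that Lemma \ref{codim} applies to all open subgroups between $K$ and $U'=KW$. Each of these has exactly one maximal subgroup containing $K$. So they form a chain with intersection $K$, and they are the only subgroups between $K$ and $U'$ other than $K$.

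Put $U=HW=HU'$. Every subgroup $L$ with $H\le L\le U$ equals $H(L\cap U')$. Hence these subgroups also form a chain, and all of them except $H$ are open.

If $H$ is subnormal, take a subnormal series from $H$ to $U$, and let $L$ be its first term different from $H$. Then $L$ is open, and $L/H$ is an infinite pro-$p$ group with a unique maximal subgroup. So $L/H\cong\Z_p$.
\end{proof}

\subsection{Dimension 4}

In dimension $4$, Corollary \ref{corPD} asks for finite presentability. A condition on the Euler characteristic reduces this to finite generation. For normal subgroups with virtually soluble quotient of finite rank, and Euler characteristic zero, see \cite{KP}.

\begin{corollary}\label{cor4}
Let $G$ be a pro-$p$ $PD^4$-group of non-positive Euler characteristic. Then every finitely generated subnormal subgroup $S$ of $G$ is a Poincar\'e duality group. If $S$ is normal, then $G/S$ is virtually a Poincar\'e duality group.
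\end{corollary}

\begin{proof}
The Euler characteristic of an open subgroup $U$ is $2-2h^1(U)+h^2(U)$, and it is non-positive. So $h^2(U)\le2h^1(U)$. If $\rk_p(S)=\infty$, then $S$ is narrow by Proposition \ref{narrow}. Hence $h^2(U)$ is bounded for $U\ge S$, and $H^2(S)$ is finite. If $\rk_p(S)<\infty$, then $S$ is $p$-adic analytic and again $H^2(S)$ is finite. In both cases Theorem \ref{thmPD} applies.
\end{proof}

\subsection{Examples}

Let $\Sigma$ be the pro-$p$ completion of the fundamental group of a closed orientable surface of genus $2$, and let $F$ be a free pro-$p$ group of rank $2$. The first example is the familiar construction of Stallings and Bieri.

\begin{example}\label{sharp}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. The group $G=\Sigma^m\times\Z_p^{n-2m}$ is a pro-$p$ $PD^n$-group. Fix an epimorphism $\theta\colon\Sigma\to\Z_p$, and let $N$ be the kernel of the map $\Sigma^m\to\Z_p$, $(g_i)\mapsto\sum\theta(g_i)$. Then $N$ is normal in $G$.

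Put $\Lambda=\F_p[[\Z_p]]\cong\F_p[[t]]$. The mod $p$ homology of $\ker\theta$ is computed by a complex $C$ of free $\Lambda$-modules of ranks $1,4,1$. We have $H_0(C)=\F_p$, and $H_2(C)=0$ because $\ker\theta$ is free. So $H_1(C)$ has rank $2$. The homology of $N$ is that of the $m$-th tensor power of $C$ over $\Lambda$. By the K\"unneth formula over the field of fractions of $\Lambda$, the finitely generated $\Lambda$-module $H_i(N,\F_p)$ is torsion for $i\ne m$ and has rank $2^m$ for $i=m$. Finitely generated torsion $\Lambda$-modules are finite. So $N$ is of type $FP_{m-1}$ but not of type $FP_m$, and it is not a Poincar\'e duality group.

Thus the bound in Theorem \ref{thmPD} is optimal. The case $n=4$ shows that the condition on the Euler characteristic cannot be dropped from Corollary \ref{cor4}.
\end{example}

\begin{example}
The same computation in $F\times F$, which has $p$-deficiency $0$, gives a finitely generated normal subgroup of infinite index that is not finitely presented, and so is not free. Hence Theorem \ref{thmdef} fails for $p$-deficiency $0$. In $F\times\Z_p$, which has $p$-deficiency $1$, the central factor lies in a subgroup $H\cong\Z_p^2$ of infinite index. So the conclusion $\cd_p(H)=1$ can fail when $S_p$ is cyclic.
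\end{example}

\begin{example}\label{selfnorm}
Let $H$ be $F$ or $\Sigma$, and let $\theta\colon H\to1+p^2\Z_p$ be a non-trivial homomorphism. Form $G=\Z_p\rtimes_\theta H$. Then $\df_p(G)=1$ in the first case, and $G$ is a $PD^3$-group that is not $p$-adic analytic in the second. The subgroup $H$ is finitely generated, has infinite index, and contains the non-cyclic normal subgroup $\ker\theta$ of $G$. An element of the factor $\Z_p$ that normalizes $H$ must centralize it, and so is trivial. Hence $H$ is its own normalizer in $G$. The last assertion of Corollary \ref{corchain} therefore needs the subnormality of $H$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BH} R. Bieri and J. A. Hillman, Subnormal subgroups of 3-dimensional Poincar\'e duality groups, \emph{Math. Z.} 206 (1991), 67--69.

\bibitem{CZ} I. Castellano and P. Zalesskii, Subgroups of pro-$p$ $PD^3$-groups, \emph{Monatsh. Math.} 195 (2021), 391--400.

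\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{El} H. S. Elkalla, Subnormal subgroups in 3-manifold groups, \emph{J. London Math. Soc.} (2) 30 (1984), 342--360.

\bibitem{GJPZ} F. Grunewald, A. Jaikin-Zapirain, A. G. S. Pinto and P. A. Zalesskii, Normal subgroups of profinite groups of non-negative deficiency, \emph{J. Pure Appl. Algebra} 218 (2014), 804--828. Numbering refers to the preprint arXiv:0810.2027.

\bibitem{HJ} J. Hempel and W. Jaco, Fundamental groups of 3-manifolds which are extensions, \emph{Ann. of Math.} 95 (1972), 86--98.

\bibitem{Hi} J. A. Hillman, \emph{Four-manifolds, geometries and knots}, Geometry and Topology Monographs 5, 2002; revised version arXiv:math/0212142.

\bibitem{HS} J. A. Hillman and A. Schmidt, Pro-$p$ groups of positive deficiency, \emph{Bull. London Math. Soc.} 40 (2008), 1065--1069.

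\bibitem{Ke} G. M. Kelly, Chain maps inducing zero homology maps, \emph{Proc. Cambridge Philos. Soc.} 61 (1965), 847--854.

\bibitem{KP} D. H. Kochloukova and A. G. S. Pinto, Finiteness conditions on subgroups of profinite $p$-Poincar\'e duality groups, \emph{Israel J. Math.} 173 (2009), 367--377.

\bibitem{La} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. IH\'ES} 26 (1965).

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{SW} P. B. Shalen and P. Wagreich, Growth rates, $\Z_p$-homology, and volumes of hyperbolic 3-manifolds, \emph{Trans. Amer. Math. Soc.} 331 (1992), 895--917.

\bibitem{Sh} M. Shusterman, Ascending chains of finitely generated subgroups, arXiv:1601.02135.

\end{thebibliography}

\end{document}
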